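\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The wall effect for dense clusters of bubbles]{The wall effect for dense clusters of bubbles:\\ sharp range, optimal rate and convergence in frequency mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bubbly media, Minnaert resonance, effective medium theory, metamaterials, metascreens}

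\begin{document}
\begin{abstract}
We study the acoustic field scattered by many highly contrasted bubbles of size $a$, placed at mutual distances at least $d$, without periodicity, in a volume or on a surface. Ammari, Challa, Choudhury and Sini showed that a cluster slightly denser than critical, excited just above the Minnaert frequency, acts as a sound-soft wall. We determine how far this effect extends.
\begin{enumerate}
\item Above the resonance it holds at every supercritical density, provided the relative detuning is at least $4a/d$. For volumes and closed surfaces we find the exact order of the error.
\item It fails in general for detunings much smaller than $a/d$, and below the resonance.
\item It nevertheless holds in mean square over the frequency, on both sides of the resonance and across it. For quasi-uniform clusters this covers every supercritical density and every detuning scale $a^{h_1}$ with $h_1<1$.
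\end{enumerate}
We also enlarge the range in which a cluster of critical density is equivalent to a penetrable medium or screen.
\end{abstract}
\maketitle

\section{Introduction}

A gas bubble in a liquid scatters sound strongly near its Minnaert frequency, although it is much smaller than the wavelength \cite{AFGLZ}. Clusters of bubbles are therefore used to design metamaterials and metascreens. Depending on the number of bubbles and on the detuning from the resonance, one expects a cluster to be invisible (low regime), to act as a penetrable medium (medium regime), or to act as a sound-soft wall (high regime). This paper is mainly about the last case.

The medium regime near the resonance was justified by Ammari and Zhang \cite{AZ}, who also remarked that a denser cluster should behave like a medium of infinite index. Feppon and Ammari \cite{FA} treated random clusters up to the critical density. See \cite{MS} for time-domain models, \cite{CCF} for the homogenization of point interactions, and \cite{AFLYZ} for the band gap of a periodic array. The closest work is that of Ammari, Challa, Choudhury and Sini \cite{ACCS}, which builds on the point-interaction approximation \cite{ACCS1} and on the analysis of sound-soft holes in \cite{CMS}. It proves the wall effect above the resonance, for densities slightly larger than critical. We know of no later extension of that range.

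The natural question is whether the wall effect holds throughout the high regime. We show that at a given frequency it does not, we identify the exponents for which it does, and we recover the effect in the remaining range by averaging over the frequency. We work directly with the transmission problem and use no point-interaction approximation. Several tools are classical. Capacitary test functions and the solidification of dense obstacles go back to \cite{CM,RT}, and our duality argument is that of Schatz \cite{Sch}. Exceptional frequencies are discarded in \cite{Cap} for a single inhomogeneity, and in \cite{LSW}, by complex analysis, for high-frequency trapping. Our counterexamples use the relation between eigenvalue counting and the spectral flow of the scattering matrix, for which see \cite{Pu}.

Section \ref{s:back} fixes the setting and section \ref{s:main} states the results. Section \ref{s:formal} explains the ideas. The basic estimates are in section \ref{s:var}, and the theorems are proved in sections \ref{s:high}--\ref{s:medium}. An appendix describes the Dirichlet field near the wall.

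\section{Background and notations}\label{s:back}

We write $\B(x,\sigma)$ for balls. Let $B\subset\B(0,1)$ be a Lipschitz domain with connected exterior. The bubbles are $D_m=z_m+aB$, $1\le m\le M$, and $D$ is their union. The density and the bulk modulus equal $\rho,k$ in $D$, and fixed constants $\rho_0,k_0$ outside. We assume
\begin{equation}\label{contrast}
\delta:=\rho/\rho_0\le C_0a,\qquad \rho/k\le C_0 .
\end{equation}
The frequency $\omega$ lies in a fixed interval $[\omega_-,\omega_+]\subset(0,\infty)$, and $\kappa=\omega\sqrt{\rho_0/k_0}$. The total field solves
\[
\nabla\cdot\big(\rho(x)^{-1}\nabla u\big)+\omega^2k(x)^{-1}u=0\quad\text{in }\R^3,
\]
and $u-u^I$ is outgoing. For $u^I=\mathrm e^{i\kappa x\cdot\theta}$ we write $u-u^I=\mathrm e^{i\kappa|x|}|x|^{-1}u^\infty(\hat x,\theta)+O(|x|^{-2})$.

Let $\cC\approx a$ be the capacity of $D_m$, so that $\cC=4\pi a$ for a ball of radius $a$. The Minnaert frequency and the detuning are given by
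\[
\omega_M^2=\frac{k\,\cC}{\rho_0|D_m|},\qquad \lambda=\frac{\omega^2}{\omega_M^2},\qquad \eta=1-\frac1\lambda .
\]
This is the formula of \cite{AFGLZ,AZ}. A different shape constant is used in \cite{ACCS}; for balls the two agree to leading order.

\subsection*{The distribution of the bubbles}
Let $\Omega$ be a smooth bounded domain with connected exterior. The centres $z_m$ lie in a set $\Gamma$ of dimension $n$, of one of three types.
\begin{itemize}
\item[(V)] $\Gamma=\overline\Omega$ and $n=3$.
\item[(S)] $\Gamma=\partial\Omega$ and $n=2$. In this case only, we assume that $\kappa^2$ is not a Dirichlet eigenvalue of $\Omega$ for $\omega\in[\omega_-,\omega_+]$.
\item[(O)] $\Gamma\subsetneq\partial\Omega$ is a compact surface with smooth edge $\partial\Gamma$, and $n=2$.
\end{itemize}
Given lengths $12a\le d\le\ell$, we consider the following conditions.
\begin{itemize}
\item[(H1)] $|z_m-z_j|\ge d$ for $m\ne j$.
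\item[(H2)] Every point of $\Gamma$ is within distance $\ell$ of a centre.
\item[(H3)] Every ball of radius $\ell$ contains at most $K_0$ centres.
\end{itemize}
Conditions (H1) and (H2) are assumed throughout, and (H3) only where stated. No limiting density is required. We set
\begin{equation}\label{eps}
\mu=\frac{|\eta|}a+\frac1d,\qquad \ve=(\mu\ell^n)^{\frac1{n-1}}\ \ge\ \ell ,
\end{equation}
and call $\ve$ the screening length. For a small length $\sigma$, put $\tilde\sigma=\sigma$ in cases (V), (S), and $\tilde\sigma=\sigma|\log\sigma|$ in case (O). Let $u_D^\infty$ be the far field of the sound-soft obstacle $\Gamma$, and
\[
\cE(\omega)=\sup_{\hat x,\theta\in\mathbb S^2}|u^\infty(\hat x,\theta)-u_D^\infty(\hat x,\theta)| .
\]
The positive constants $c,C,\ve_0$ depend only on $\Gamma,B,C_0,K_0,\rho_0,k_0,\omega_\pm$. The sign $\approx$ denotes two-sided bounds with fixed constants.

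\subsection*{The power laws}
The clusters of \cite{ACCS} satisfy (H1)--(H3), with $\delta\approx k\approx a^{1+\gamma}$, $0\le\gamma\le1$, and
\begin{equation}\label{power}
M\approx a^{-s},\quad \ell\approx a^{s/n},\quad d\approx a^t,\quad |\eta|\approx a^{h_1},\qquad 0<s/n\le t\le1 .
\end{equation}
Near the resonance, $\eta=l_Ma^{h_1}$ with $h_1>0$. Away from it, $h_1=0$ if $\gamma=1$, while $h_1=\gamma-1$ and $\eta<0$ if $\gamma<1$. We therefore allow $h_1\ge-1$, with $h_1\ge0$ when $\eta>0$. The high regime is $s+h_1>1$.

In case (V), \cite[Theorem 3.1(3)]{ACCS} gives $\cE\to0$ if $l_M>0$, $\kappa^2$ is not a Dirichlet eigenvalue of $\Omega$, and
\begin{equation}\label{old}
0<1-h_1<s\le3t<\min\Big\{\tfrac32-t-h_1,\ \big(1+\tfrac{2\lambda_K}{15}\big)(1-h_1)\Big\},\qquad h_1<\tfrac16 .
\end{equation}
Here $\lambda_K\in(0,1)$ is the H\"older exponent of the local density. The error bound is at best $a^{(s+h_1-1)/4}$. The surface version, \cite[Theorem 3.2(3)]{ACCS}, has $\lambda_K/7$ in place of $2\lambda_K/15$. On a surface one necessarily has $t\ge s/2$, and those inequalities then cannot be met.

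\section{Main results}\label{s:main}

\subsection{The high regime}

\begin{theorem}\label{t:point}
If $\ve\le\ve_0$ and $\eta\ge4a/d$, then
\[
\cE(\omega)\le C\tilde\ve .
\]
In cases (V) and (S), if moreover (H3) holds and $\eta\ge Ca/d$, then $\cE(\omega)\ge c\,\ve$.
\end{theorem}

The condition on $\eta$ cannot be relaxed, except for the value of the constant.

\begin{theorem}\label{t:fail}
Fix $\omega$. There are positive constants $c_*,c_1,L$, which may depend on $\omega$, with the following properties.
\begin{itemize}
\item[(a)] Take any cluster satisfying (H3), with $\eta\le-a/d$ and $\ve\le c_1$. One can increase $k$, multiplying $\eta$ by a factor in $[1,L]$, so that $\cE(\omega)\ge c_*$.
\item[(b)] Let $B$ be the unit ball, and let $a\le c_1d$, $d\le c_1\ell$, $\ell\le c_1$ and $|\eta|\le c_1a/d$. There are centres satisfying (H1)--(H3), with an absolute $K_0$, for which $\cE(\omega)\ge c_*$.
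\end{itemize}
\end{theorem}

For a fixed cluster, however, the bad frequencies are rare. Given an interval $I\subset[\omega_-,\omega_+]$, let $|\eta(I)|$ be the length of its image under $\omega\mapsto\eta$. Let $\mu_I$ and $\ve_I$ be the maxima of $\mu$ and $\ve$ on $I$.

\begin{theorem}\label{t:mean}
If $\ve_I\le\ve_0$, then
\[
\frac1{|I|}\int_I\cE(\omega)^2\,d\omega\le C\,\frac{a\mu_I}{|\eta(I)|}\,\tilde\ve_I .
\]
The interval may lie on either side of $\omega_M$, or contain it.
\end{theorem}

\begin{corollary}\label{c:power}
Consider families of clusters satisfying (H1)--(H3) and \eqref{power}, with $s+h_1>1$, as $a\to0$.
\begin{enumerate}
\item Fix the exponents and the sign of $\eta$. Then $\cE\to0$ for all such families, whatever the shape and the constants in \eqref{power}, if and only if
\[
\eta>0\quad\text{and}\quad t+h_1<1 .
\]
In that case $\cE\approx a^{(s+h_1-1)/2}$ for (V), $\cE\approx a^{s+h_1-1}$ for (S), and $\cE=O(a^{s+h_1-1}|\log a|)$ for (O).
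\item Let $\eta(I)=[l_1a^{h_1},l_2a^{h_1}]$, with fixed $l_1<l_2$ of any signs. Put
\[
\varsigma=\min\Big\{\frac{s+h_1-1}{n-1},\ 1-h_1-\frac{nt-s}{n-1}\Big\}.
\]
If $\varsigma>0$, the mean of $\cE^2$ over $I$ is $O(a^\varsigma)$, with an extra factor $|\log a|$ for (O). For quasi-uniform clusters, that is $t=s/n$, this is the whole range $1-s<h_1<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\mu\approx a^{h_1-1}+a^{-t}$. Substitution in Theorems \ref{t:point} and \ref{t:mean} gives the positive statements. If $t+h_1<1$ and $\eta<0$, apply Theorem \ref{t:fail}(a). If $t+h_1\ge1$, take $d=C_1a^t$, $\ell=C_2a^{s/n}$ and $\eta=\pm c\,a^{h_1}$, with $C_1$ large, then $C_2$ large and $c$ small, and apply Theorem \ref{t:fail}(b).
\end{proof}

The range \eqref{old} lies inside that of part (1), and it forces $s+h_1<17/15$. Part (1) reaches every $s<3$ in a volume and every $s<2$ on a surface. It doubles the exponent of the error in the volume case, and it needs no spectral condition for volumes or open surfaces. By Chebyshev's inequality, part (2) shows that $\cE\to0$ outside a vanishing fraction of the window. This includes the side $\omega<\omega_M$, where waves propagate inside the cluster.

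We do not settle the frequency mean when $\varsigma\le0$, which concerns windows with $h_1\ge1$ and strongly clumped centres. Nor do we prove that the logarithm in case (O), or the rate in Theorem \ref{t:mean}, is optimal.

\subsection{The low and medium regimes}
Integrals over $\Gamma$ are taken with respect to volume or area.

\begin{theorem}\label{t:medium}
Consider a sequence of clusters satisfying (H3), with $\omega\to\omega_*$, such that $\ell$, $a/d$ and $a/(d|\eta|)$ tend to zero and $a\ell^{-n}/|\eta|$ is bounded. Suppose that, for some $V\in L^\infty(\Gamma)$,
\[
\frac{\cC}{\eta}\sum_mf(z_m)\to\int_\Gamma Vf\qquad\text{for all continuous }f .
\]
Then $u^\infty$ converges uniformly to the far field, at frequency $\omega_*$, of the problem $(\Delta+\kappa^2-V1_\Omega)U=0$ in case (V). In cases (S) and (O) the limit problem is the Helmholtz equation off $\Gamma$, with $[U]=0$ and $[\partial_\nu U]=VU$ on $\Gamma$. No spectral condition is needed.
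\end{theorem}

For the power laws this covers $s+h_1\le1$ and $t<\min\{1,1-h_1\}$. It removes the restriction $t<1/2$ from items (1) and (2) of \cite[Theorems 3.1 and 3.2]{ACCS}, although without a rate.

\section{Formal arguments}\label{s:formal}

This section is only a guide, and the proofs do not rely on it. In an ambient field $U$, a bubble acts as a point source of strength $Q\simeq-\cC U/\eta$. Its neighbours change the inverse strength $\eta/\cC$ by about $1/d$, so the inverse strength is at most of order $\mu$. A ball of radius $\sigma$ centred on $\Gamma$ holds about $(\sigma/\ell)^n$ bubbles. Their total strength $(\sigma/\ell)^n/\mu$ reaches the capacity of the ball at $\sigma=\ve$. The field should thus be screened over the length $\ve$, provided the sources $Q_m$ can be controlled.

When $\eta\ge4a/d$, they are controlled by the real part of the energy. Otherwise the energy is indefinite and the cluster resonates. If $\Im\omega>0$, the imaginary part of the energy controls the sources for every detuning. To return to real frequencies, we write the squared far-field error as the imaginary part of a holomorphic function, and deform the contour of integration.

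\section{The variational problem and the corresponding estimates}\label{s:var}

\subsection{The variational problem}
We may assume that $\ell$ is small. Fix a ball $\B_R=\B(0,R)$ with $\Gamma\subset\B_{R-2}$, and put $H=H^1(\B_R)$. We write $\|\cdot\|$ for the norm of $L^2(\B_R)$, $(v)_A$ for the mean of $v$ over $A$, and $\Gamma_\sigma$ for the $\sigma$-neighbourhood of $\Gamma$. All forms are bilinear.

Let $T$ be the outgoing Dirichlet-to-Neumann map on $\partial\B_R$; see \cite{CK}. It is symmetric and holomorphic in $\omega$ near $[\omega_-,\omega_+]$. Its eigenvalue on spherical harmonics of degree $l$ is $-(l+1)/R+O(1)$. Hence $\Re\langle Tv,\bar v\rangle\le C\|v\|^2_{L^2(\partial\B_R)}$. Green's formula outside $\B_R$ gives $\Im\langle Tv,\bar v\rangle\ge0$ when $\Im\omega\ge0$. Define
\begin{align*}
\fa(u,v)&=\int_{\B_R\setminus D}\nabla u\cdot\nabla v+\delta^{-1}\int_D\nabla u\cdot\nabla v,\\
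\fh(u,v)&=\fa(u,v)-\kappa^2\int_{\B_R\setminus D}uv-\lambda\cC\sum_m(uv)_{D_m},\\
\fb(u,v)&=\fh(u,v)-\langle Tu,v\rangle,\qquad
\fb_0(u,v)=\int_{\B_R}(\nabla u\cdot\nabla v-\kappa^2uv)-\langle Tu,v\rangle .
\end{align*}
We write $\fa[v]=\fa(v,\bar v)$, and $\fa_A[v]$ for the part of this energy in a set $A$.

Let $H_\Gamma$ be the closure in $H$ of the functions vanishing near $\Gamma$. For $F\in H^*$, define $u_F\in H$ and $\psi_F\in H_\Gamma$ by
\[
\fb(u_F,v)=F(v)\quad(v\in H),\qquad \fb_0(\psi_F,v)=F(v)\quad(v\in H_\Gamma).
\]
For the boundary functional $G=\partial_\nu u^I-Tu^I\in H^{-1/2}(\partial\B_R)$, these are the total fields of the cluster and of the wall. The letter $G$ always denotes an element of $H^{-1/2}(\partial\B_R)$, and $\|G\|$ its norm there.

The Fredholm alternative, Rellich's lemma and unique continuation show that both problems are well posed at the real frequencies considered. Hence $\psi_F$ is holomorphic, with uniform bounds, on a fixed complex neighbourhood $\mathcal U$ of $[\omega_-,\omega_+]$, which we take symmetric about the real axis. Taking imaginary parts shows that $u_F$ also exists for $\Im\omega>0$. It is thus holomorphic on $\mathcal U\cap\{\Im\omega\ge0\}$.

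For small $\sigma>0$ put
\[
J_\sigma(v)^2=\int_{\Gamma_{2\sigma}\setminus\Gamma_\sigma}\big(|\nabla v|^2+\sigma^{-2}|v|^2\big).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{l:dir}
Uniformly for $\omega\in\mathcal U$:
\begin{itemize}
\item[(a)] $J_\sigma(\psi_G)^2\le C\tilde\sigma\|G\|^2$;
\item[(b)] $\sup\{J_\sigma(\psi_f):f\in L^2(\B_R),\ \|f\|\le1\}\to0$ as $\sigma\to0$.
\end{itemize}
\end{lemma}

\subsection{Separating the monopoles}
Put $r=d/3$ and $U_m=\B(z_m,r)$. Let $\phi_m\in H^1_0(U_m)$ equal $1$ on $D_m$ and be harmonic in $U_m\setminus\overline{D_m}$. Let $\cC_r=\int|\nabla\phi_m|^2$. The maximum principle gives $0\le\phi_m\le a/|x-z_m|$. Testing the equation with $\min\{\phi_m,\tau\}$ shows that the energy of $\phi_m$ in $\{\phi_m\le\tau\}$ is $\tau\cC_r$ for $0<\tau<1$. Therefore
\begin{equation}\label{phi}
\|\phi_m\|^2\le Ca^2d,\qquad \int_{|x-z_m|>\sigma}|\nabla\phi_m|^2\le\frac a\sigma\,\cC_r .
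\end{equation}
Let $\Phi\le a/|x-z_m|$ be the equilibrium potential of $D_m$ in $\R^3$. The function $(\Phi-a/r)_+/(1-a/r)$ competes with $\phi_m$ and has energy $\cC/(1-a/r)$. So $\cC\le\cC_r\le\cC/(1-a/r)$, and
\begin{equation}\label{alpha}
\alpha:=\frac1{\cC_r}-\frac1{\lambda\cC}\qquad\text{satisfies}\qquad \eta-\cC\alpha\in[0,3a/d].
\end{equation}
In particular $|\alpha|\le C\mu$, and $\alpha\ge c\mu$ if $\eta\ge4a/d$.

Let $X=\{w\in H:\fa(w,\phi_m)=0\text{ for all }m\}$. Every $v\in H$ decomposes uniquely as
\[
v=w+\sum_mc_m\phi_m,\qquad w\in X .
\]
We put $w_m=(w)_{D_m}$ and $Q_m=\lambda\cC(v)_{D_m}=\lambda\cC(w_m+c_m)$, and we write $|Q|^2=\sum|Q_m|^2$. By \eqref{contrast}, $|\lambda|\delta\le Ca^2$. Poincar\'e's inequality in $D_m$ then gives $|\lambda|\cC\,(|w-w_m|^2)_{D_m}\le Ca^2\fa_{D_m}[w]$. Consequently
\begin{equation}\label{split}
\fh(v,\bar v)=(1+O(a^2))\,\fa[w]+\sum_m\big(\cC_r|c_m|^2-\lambda\cC|w_m+c_m|^2\big)-\kappa^2\int_{\B_R\setminus D}|v|^2 .
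\end{equation}

\begin{lemma}\label{l:mono}
Let $\omega\in\mathcal U$ with $\Im\omega\ge0$. Suppose that $e\in H$ satisfies $\fb(e,\phi_m)=0$ for all $m$, and decompose $e$ as above. Then
\begin{gather}
\sum_m|w_m+\alpha Q_m|^2\le Cd\|e\|^2,\qquad \|e-w\|\le C\big(d^{1/2}|Q|+ad\|e\|\big),\label{m1}\\
\Re\fb(e,\bar e)\ge\tfrac12\fa[w]+(\Re\alpha-Cd)|Q|^2-C\|e\|^2,\label{m2}\\
-\Im\fb(e,\bar e)\ge\cC^{-1}(\Im\eta)\,|Q|^2 .\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
The hypothesis reads
\begin{equation}\label{cm}
\cC_rc_m=Q_m+\xi_m,\qquad \xi_m=\kappa^2\int_{U_m\setminus D_m}e\,\phi_m,\qquad \sum_m|\xi_m|^2\le Ca^2d\|e\|^2,
\end{equation}
where the bound comes from \eqref{phi}. Hence $w_m=-\alpha Q_m-\xi_m/\cC_r$, and \eqref{m1} follows. Next,
\[
\Re\big(\cC_r|c_m|^2-\lambda\cC|w_m+c_m|^2\big)\ge(\Re\alpha)|Q_m|^2-2|Q_m||\xi_m|/\cC_r .
\]
The last terms sum to at most $Cd^{1/2}|Q|\,\|e\|$. Since $e=w$ near $\partial\B_R$, the trace inequality gives $\Re\langle Te,\bar e\rangle\le\frac14\fa[w]+C\|e\|^2$. So \eqref{split} implies \eqref{m2}. Finally, every term of $-\Im\fb(e,\bar e)$ is nonnegative. The bubbles alone contribute at least $(\Im\lambda)\cC\sum|(e)_{D_m}|^2$, and $\Im\eta=\Im\lambda/|\lambda|^2$. This is \eqref{m3}.
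\end{proof}

\subsection{The Poincar\'e inequalities}
Let $x\in\Gamma$ and $\ell\le\sigma\le1/4$. By (H2), the ball $\B(x,2\sigma)$ contains at least $c(\sigma/\ell)^n$ centres that are mutually $\ell$-separated. To find them, take the centres nearest to a maximal $3\ell$-separated subset of $\Gamma\cap\B(x,\sigma)$. Under (H3), the same ball contains at most $C(\sigma/\ell)^n$ centres.

\begin{lemma}\label{l:poin}
Let $\mathcal B=\B(x,4\sigma)$. Let $S$ index a set of centres in $\B(x,2\sigma)$, with a bounded number of them in each ball of radius $\ell$. Then, for $w\in X$,
\[
\sum_{m\in S}|w_m-(w)_{\mathcal B}|^2\le C\big(d^{-1}+\sigma^{n-1}\ell^{-n}\big)\,\fa_{\mathcal B}[w].
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{local}
|w_m-(w)_{U_m}|^2\le Cd^{-1}\fa_{U_m}[w].
\end{equation}
We may assume $(w)_{U_m}=0$. Let $\zeta\in C_c^\infty(U_m)$ equal $1$ on $\B(z_m,r/2)$, with $|\nabla\zeta|\le C/r$. Extend $(w-w_m)|_{D_m}$ to $E\in H^1_0(\B(z_m,2a))$ with $\|\nabla E\|\le C\|\nabla w\|_{L^2(D_m)}$. The function $\zeta w-E-w_m\phi_m$ vanishes on $D_m$ and on $\partial U_m$, so it is $\fa$-orthogonal to $\phi_m$. So is $w$. Hence
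\[
\cC_rw_m=-\int\nabla\big((1-\zeta)w\big)\cdot\nabla\phi_m-\int\nabla E\cdot\nabla\phi_m .
\]
By \eqref{phi} and Poincar\'e's inequality in $U_m$,
\[
|w_m|\le Cr^{-1/2}\|\nabla w\|_{L^2(U_m)}+Ca^{-1/2}\|\nabla w\|_{L^2(D_m)} .
\]
Since $\delta\le C_0a$, this proves \eqref{local}.

Now extend $w-(w)_{\mathcal B}$ from $\mathcal B$ to a function in $\dot H^1(\R^3)$ of energy at most $C\fa_{\mathcal B}[w]$. Consider the functionals $f\mapsto(f)_{U_m}$, $m\in S$, on $\dot H^1(\R^3)$. By Newton's theorem, their Gram matrix has diagonal entries $O(1/d)$ and off-diagonal entries $(4\pi|z_m-z_j|)^{-1}$. Summing over dyadic shells bounds its row sums, and hence its norm, by $C(d^{-1}+\sigma^{n-1}\ell^{-n})$. Together with \eqref{local}, this proves the lemma.
\end{proof}

Take a maximal $\sigma$-separated set $\{x_i\}\subset\Gamma$. The balls $\mathcal B_i=\B(x_i,4\sigma)$ number $O(\sigma^{-n})$, have bounded overlap, and cover $\Gamma_{2\sigma}$. Assign to each $m$ an index $i(m)$ with $|z_m-x_{i(m)}|\le\sigma$. Under (H3), the lemma gives
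\begin{equation}\label{P2}
\sum_m\big|w_m-(w)_{\mathcal B_{i(m)}}\big|^2\le C\big(d^{-1}+\sigma^{n-1}\ell^{-n}\big)\,\fa[w].
\end{equation}
Without (H3), take $\sigma=\ve$, and let $S$ be an $\ell$-separated family of at least $c(\ve/\ell)^n=c\mu\ve$ centres. The lemma gives $\mu\ve|(w)_{\mathcal B_i}|^2\le C\sum_S|w_m|^2+C\mu\,\fa_{\mathcal B_i}[w]$. Using Poincar\'e's inequality in $\mathcal B_i$ and summing over $i$, we obtain
\begin{equation}\label{P1}
\ve^{-2}\|w\|^2_{L^2(\Gamma_{2\ve})}\le C\Big(\fa[w]+\mu^{-1}\sum_m|w_m|^2\Big),\qquad w\in X .
\end{equation}
This only uses $\mu\ge1/d$ and $\ve^{n-1}=\mu\ell^n$.

For $\sigma\le r$, let $\Pi_\sigma$ be the map that sends each $\B(z_m,\sigma)$ to $z_m$, is the identity outside the balls $\B(z_m,3\sigma/2)$, and interpolates radially in between. It is $3$-Lipschitz and moves points by at most $\sigma$. A Lipschitz function of the form $f\circ\Pi_r$ is constant on each $U_m$, and so belongs to $X$.

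\section{The case of the high regime}\label{s:high}

In this section $o(1)$ denotes a quantity that tends to zero with $\ve$, uniformly in all other parameters.

\subsection{The comparison with the wall}

\begin{proposition}\label{p:main}
Let $\omega\in\mathcal U$, and consider either of the following situations:
\begin{itemize}
\item[(i)] $\omega$ is real, $\eta\ge4a/d$, $\mu$ is given by \eqref{eps}, and $\vartheta=1$;
\item[(ii)] $\Im\omega>0$, $\mu$ is any number with $\mu\ge|\eta|/a+1/d$, and $\vartheta=\Im\eta/(a\mu)$.
\end{itemize}
If $\ve=(\mu\ell^n)^{1/(n-1)}\le\ve_0$, then
\[
\|u_G-\psi_G\|_{H^{1/2}(\partial\B_R)}\le C\vartheta^{-1}\tilde\ve\,\|G\| .
\]
The constants $C$ and $\ve_0$ do not depend on $\vartheta$.
\end{proposition}

\begin{proof}
Let $\|G\|=1$ and $\psi=\psi_G$. For $\sigma\ge d$, let $\chi_\sigma$ equal $0$ on $\Gamma_\sigma$ and $1$ outside $\Gamma_{2\sigma}$, and be linear in $\dist(\cdot,\Gamma)$ in between. Put
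\[
[f,v]_\sigma=\int\nabla\chi_\sigma\cdot(f\nabla v-v\nabla f),\qquad\text{so that}\qquad |[f,v]_\sigma|\le J_\sigma(f)J_\sigma(v).
\]
Since $\chi_\sigma$ vanishes on the balls $U_m$,
\begin{equation}\label{comm}
\fb(\chi_\sigma f,v)=\fb_0(f,\chi_\sigma v)+[f,v]_\sigma,\qquad f,v\in H .
\end{equation}
Take $\sigma=\ve$ and drop this subscript. The function $e=u_G-\chi\psi$ satisfies
\begin{equation}\label{err}
\fb(e,v)=-[\psi,v],\qquad v\in H .
\end{equation}
In particular, Lemma \ref{l:mono} applies to $e$. Put $N^2=\fa[w]+\mu|Q|^2$. By \eqref{P1} and \eqref{m1}, and because $e=w$ outside $\Gamma_\ve$,
\begin{equation}\label{Je}
J(e)+\ve^{-1}\|w\|_{L^2(\Gamma_{2\ve})}\le C(N+\|e\|),\qquad \|e-w\|\le Cd\,(N+\|e\|).
\end{equation}

We next use duality. For $F\in H^*$, compute $\fb(\chi\psi_F,e)$ once by \eqref{comm} and once by \eqref{err}. This gives $F(\chi e)=-[\psi_F,e]-[\psi,\chi\psi_F]$, whence
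\begin{equation}\label{dual}
|F(\chi e)|\le CJ(\psi_F)\big(J(e)+J(\psi)\big).
\end{equation}
Taking $F\in L^2(\B_R)$ and using Lemma \ref{l:dir}(b), we find $\|\chi e\|\le o(1)(J(e)+J(\psi))$. Now $e=\chi e+(1-\chi)w+(e-w)$. So \eqref{Je} gives, for small $\ve$,
\begin{equation}\label{L2}
\|e\|\le o(1)\big(N+J(\psi)\big),\qquad J(e)\le C\big(N+J(\psi)\big).
\end{equation}

In situation (i) we have $\alpha\ge c\mu$, and \eqref{m2} controls $N$. In situation (ii), \eqref{m3} gives $\vartheta\mu|Q|^2\le C|\fb(e,\bar e)|$, and then \eqref{m2} controls $\fa[w]$. In both situations,
\[
N^2\le C\vartheta^{-1}|\fb(e,\bar e)|+C\|e\|^2\le C\vartheta^{-1}J(\psi)\big(N+J(\psi)\big)+o(1)\big(N+J(\psi)\big)^2 .
\]
The last term carries no factor $\vartheta^{-1}$, so its $N^2$ part can be absorbed. Since $\vartheta\le1$, Lemma \ref{l:dir}(a) yields
\begin{equation}\label{N}
N+J(e)\le C\vartheta^{-1}\tilde\ve^{1/2}.
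\end{equation}
Finally, apply \eqref{dual} with $F\in H^{-1/2}(\partial\B_R)$, and use Lemma \ref{l:dir}(a) again.
\end{proof}

The far field of an outgoing wave is bounded uniformly by the $H^{1/2}$ norm of its trace on $\partial\B_R$. So situation (i) proves the upper bound in Theorem \ref{t:point}.

\subsection{The lower bound}
Let $\omega$ be real, $u=u_G$ and $\psi=\psi_G$. Outside $\B_R$, extend $e=u-\psi$ as an outgoing wave, with far field $e^\infty$. Since the coefficients are real, $\Im\int_{\partial\B_R}\bar u\,\partial_\nu u=\Im\int_{\partial\B_R}\bar\psi\,\partial_\nu\psi=0$. Define
\begin{equation}\label{W}
W=\int_{\partial\B_R}(\bar\psi\,\partial_\nu e-e\,\partial_\nu\bar\psi)=\int_{\partial\B_R}(\bar\psi\,\partial_\nu u-u\,\partial_\nu\bar\psi).
\end{equation}
Expanding $\Im\int\bar u\,\partial_\nu u=0$ gives an optical theorem relative to the wall:
\begin{equation}\label{optical}
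\kappa\|e^\infty\|^2_{L^2(\mathbb S^2)}=-\Im W .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:point}]
Let $\eta\ge La/d$ with $L$ large. Then $d/\ve\le L^{-1/(n-1)}$. Take an incident plane wave with a fixed direction $\theta$. Green's representation of the far field gives
\[
W=-4\pi e^\infty(\theta)+2i\kappa\int_{\mathbb S^2}e^\infty\,\overline{u_D^\infty(\cdot,\theta)},\qquad\text{so}\qquad |W|\le C\cE(\omega).
\]

We now use the thinner cutoff $\chi_d$. Put $e'=u-\chi_d\psi$, and define $w',Q',N'$ from $e'$ as before. By \eqref{comm}, $\fb(e',v)=-[\psi,v]_d$. Also $\|e'-e\|\le\|\psi\|_{L^2(\Gamma_{2\ve})}\le C\ve^{3/2}$. So \eqref{L2} and \eqref{N} give $\|e'\|\le o(1)\ve^{1/2}$. By Green's formula,
\[
W=[\bar\psi,u]_d=[\bar\psi,\chi_d\psi]_d-\overline{\fb(e',\bar e')} .
\]
The first term on the right is $O(d)$ by Lemma \ref{l:dir}(a). Hence \eqref{m2} implies
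\begin{equation}\label{lowW}
|W|\ge cN'^2-Cd-o(1)\ve .
\end{equation}

It remains to bound $N'$ from below. Let $g$ be an extension of the exterior derivative $\overline{\partial_\nu\psi}|_{\partial\Omega}$ with bounded $C^1$ norm. Let $\zeta$ equal $1$ within distance $\ve$ of $\partial\Omega$ and $0$ beyond distance $2\ve$, with $|\nabla\zeta|\le1/\ve$. Put $v=(g\zeta)\circ\Pi_r$. Then $|v|\le C$ and $\|\nabla v\|\le C\ve^{-1/2}$. By (H3), $v(z_m)\ne0$ for at most $C\ve^{n-2}\ell^{-n}=C\mu/\ve$ indices. Since $v$ is constant on each $U_m$,
\[
|\fb(e',v)|=\Big|\int\nabla w'\cdot\nabla v-\kappa^2\int_{\B_R\setminus D}e'v-\sum_mQ'_mv(z_m)\Big|\le C\ve^{-1/2}N'+o(1).
\]
On the other hand, $\psi$ vanishes in $\Omega$ and is smooth up to $\partial\Omega$ from outside. On $\Gamma_{2d}\setminus\Gamma_d$ we have $\psi=O(d)$, $\nabla v=O(1/\ve)$ and, outside $\Omega$, $v=g+O(d)$. Thus
\[
\fb(e',v)=-[\psi,v]_d=\int_{\partial\Omega}|\partial_\nu\psi|^2+O(d/\ve).
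\]
This integral is positive by unique continuation, and it is continuous in $\omega$. For large $L$ we get $N'\ge c\ve^{1/2}$. Then \eqref{lowW} gives $\cE(\omega)\ge c\ve$.
\end{proof}

\subsection{The frequency mean}

\begin{proof}[Proof of Theorem \ref{t:mean}]
Since $|\eta(I)|\approx\omega_M^2|I|$, we must prove
\begin{equation}\label{goal}
\int_I\cE^2\,d\omega\le CA,\qquad A:=a\mu_I\,\omega_M^{-2}\,\tilde\ve_I .
\end{equation}
Let $\omega_0$ be the midpoint of $I$ and $\tau=|I|$. After splitting $I$ into a bounded number of pieces, we may assume that the disc $|\omega-\omega_0|\le\tau$ lies in $\mathcal U$. On its upper half,
\[
|\eta|\le|\eta(\omega_0)|+C\omega_M^2\tau\le C\max_I|\eta|,\qquad \Im\eta\ge c\,\omega_M^2\Im\omega .
\]
So Proposition \ref{p:main}(ii) applies there with $\mu=C\mu_I$, after decreasing $\ve_0$.

Let $G(\omega)$ be holomorphic and bounded on the disc. Write $f^\sharp(\omega)=\overline{f(\bar\omega)}$. The function
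\[
W(\omega)=\langle Te,\psi^\sharp\rangle-\langle(T\psi+G)^\sharp,e\rangle,\qquad e=u_G-\psi_G,
\]
is holomorphic on the closed upper half-disc, and it equals \eqref{W} for real $\omega$. The proposition gives $|W(\omega)|\le CA/\Im\omega$.

On the circle $|z|=\tau$ we have $|\tau^2-z^2|=2\tau|\Im z|$, which cancels the singularity of this bound. By Cauchy's theorem,
\[
\Big|\int_{-\tau}^{\tau}W(\omega_0+x)(\tau^2-x^2)\,dx\Big|\le C\tau^2A .
\]
By \eqref{optical}, $-\Im W\ge0$ on the whole diameter. On $I$ the weight is at least $3\tau^2/4$. Therefore
\begin{equation}\label{meanL2}
\int_I\|e^\infty\|^2_{L^2(\mathbb S^2)}\,d\omega\le CA .
\end{equation}

Let $\mathcal D=u^\infty-u_D^\infty$, and let $\Delta_\theta$ be the spherical Laplacian in $\theta$. Apply \eqref{meanL2} to the incident fields $\mathrm e^{i\kappa x\cdot\theta}$ and $\Delta_\theta^2\mathrm e^{i\kappa x\cdot\theta}$, and integrate over $\theta$. This bounds $\mathcal D$ and $\Delta_\theta^2\mathcal D$ in $L^2(I\times\mathbb S^2\times\mathbb S^2)$. The reciprocity relation $\mathcal D(\hat x,\theta)=\mathcal D(-\theta,-\hat x)$ gives the same bound for $\Delta_{\hat x}^2\mathcal D$. So $\int_I\|\mathcal D\|^2_{H^4(\mathbb S^2\times\mathbb S^2)}\,d\omega\le CA$. Since $H^4(\mathbb S^2\times\mathbb S^2)$ embeds in $C^0$, \eqref{goal} follows.
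\end{proof}

\section{The case of resonating clusters}\label{s:fail}

We now prove Theorem \ref{t:fail}. The frequency is real and fixed.

\subsection{A criterion for failure}

\begin{lemma}\label{l:cross}
There are $c_*>0$ and $N_0$, independent of the cluster, with the following property. Consider a continuous path of clusters along which $k$ or the centres vary. Suppose that at one end $\fh(v,\bar v)\ge0$ on a subspace of $H$ of codimension $N_1$. Suppose that at the other end $\fh$ is negative definite on a subspace of $H^1_0(\B_R)$ of dimension greater than $N_1+N_0$. Then $\cE(\omega)\ge c_*$ at some point of the path.
\end{lemma}

\begin{proof}
Let $\mathcal F$ and $\mathcal F_D$ be the integral operators on $L^2(\mathbb S^2)$ with kernels $u^\infty$ and $u_D^\infty$. In terms of spherical Bessel functions, put, for real $\beta$,
\[
f_l=y_l+\beta j_l=-ih_l^{(1)}+(\beta+i)j_l,\qquad \mathsf z=-\frac{4\pi}{\kappa(\beta+i)} .
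\]
Choose $\beta$ so that $f_l(\kappa R)\ne0$ for all $l$, and $\mathsf z$ is not in the spectrum of the compact operator $\mathcal F_D$. This excludes only countably many values.

Let $T_\beta$ multiply spherical harmonics of degree $l$ by $\kappa f_l'(\kappa R)/f_l(\kappa R)$. These numbers are real and equal $-(l+1)/R+O(1)$. So $-T_\beta\ge0$ on a subspace of finite codimension $N_0$. The Hermitian form $\fh(v,\bar v)-\langle T_\beta v,\bar v\rangle$ has discrete spectrum in $L^2(\B_R)$. Its eigenvalues are continuous along the path, by the min--max principle; moving bubbles are handled by diffeomorphisms close to the identity. At most $N_1+N_0$ eigenvalues are negative at one end, and more are negative at the other. Hence at some point the form has a null vector $u\ne0$.

Outside $\B_R$, this $u$ continues as $\sum g_{lp}f_l(\kappa|x|)Y_l^p(\hat x)$. By unique continuation, $g=\sum i^{-l}g_{lp}Y_l^p$ is not zero. The second expression for $f_l$ shows that $u$ is the total field for the incident wave $\frac{\beta+i}{4\pi}\int\mathrm e^{i\kappa x\cdot\theta}g(\theta)\,d\theta$, with far field $-g/\kappa$. Thus $\mathcal Fg=\mathsf zg$, and
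\[
4\pi\cE(\omega)\ge\|\mathcal F-\mathcal F_D\|\ge\|(\mathsf z-\mathcal F_D)^{-1}\|^{-1}. \qedhere
\]
\end{proof}

To count negative directions we use the elementary formula
\[
\min_{x\in\mathbb C}\big(A_1|x|^2-A_2|y+x|^2\big)=-\frac{|y|^2}{A_2^{-1}-A_1^{-1}},\qquad A_1>A_2>0 .
\]
Suppose that $\alpha\le-c/d$. Insert $\|v\|^2\le2\|w\|^2+Ca^2d\sum|c_m|^2$ in \eqref{split}, and minimize over the $c_m$. Since $(\cC_r-Ca^2d)^{-1}=\cC_r^{-1}+O(d)$, we obtain
\[
\fh(v,\bar v)\ge(1-Ca^2)\fa[w]-C\|w\|^2-(|\alpha|-Cd)^{-1}\sum_m|w_m|^2 .
\]
Require $w$ to be orthogonal to a fixed, sufficiently large number of Neumann eigenfunctions of $\B_R$. Then, on a subspace of bounded codimension,
\begin{equation}\label{below}
\fh(v,\bar v)\ge0.99\,\fa[w]-(|\alpha|-Cd)^{-1}\sum_m|w_m|^2 .
\end{equation}

\subsection{Below the resonance}

\begin{proof}[Proof of Theorem \ref{t:fail}(a)]
Let $\mu$ and $\ve$ refer to the initial cluster, for which $\alpha<0$ and $|\alpha|\approx\mu$. Put $\sigma=\Lambda_1\ve$, and choose $c\sigma^{-n}$ points $x_i\in\Gamma$ that are $8\sigma$-separated. Let $\zeta_i$ equal $1$ on $\B(x_i,2\sigma)$ and $0$ outside $\B(x_i,3\sigma)$, with $|\nabla\zeta_i|\le1/\sigma$. Take $w=\zeta_i\circ\Pi_r\in X$, and take the minimizing coefficients $c_m$. The resulting function $v_i$ is supported in $\B(x_i,4\sigma)$ and is constant on each bubble. Hence
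\[
\fh(v_i,\bar v_i)\le\fa[w]-|\alpha|^{-1}\sum_m|w_m|^2\le C\sigma-c\mu^{-1}(\sigma/\ell)^n=(C\Lambda_1-c\Lambda_1^n)\ve .
\]
Fix $\Lambda_1$ so large that this is negative. We obtain a negative subspace of dimension at least $c_2\ve^{-n}$, with $c_2>0$ fixed.

Now increase $k$ until $\eta$ is multiplied by $L$. This preserves \eqref{contrast}, and at the end $|\alpha|\ge cL\mu$. Use \eqref{P2} with $\sigma=\Lambda_2\ve$, and impose the $O(\sigma^{-n})$ conditions $(w)_{\mathcal B_i}=0$. Then $\sum|w_m|^2\le C\Lambda_2^{n-1}\mu\,\fa[w]$. Fix $\Lambda_2$ so that there are at most $\frac12c_2\ve^{-n}$ conditions. Then fix $L$ so that the right side of \eqref{below} is nonnegative. For small $\ve$, Lemma \ref{l:cross} applies.
\end{proof}

\subsection{Very near the resonance}

\begin{proof}[Proof of Theorem \ref{t:fail}(b)]
Choose a maximal $\ell/4$-separated set $y_1,\dots,y_P$ among the points of $\Gamma$ at distance at least $\ell/8$ from its boundary or edge. Then $P\approx\ell^{-n}$. Place four centres at the vertices of a rectangle centred at $y_j$, with sides $d$ and $\tau d$, where $1\le\tau\le17$. On a surface, take the rectangle in the tangent plane and lift it to $\Gamma$ along the normal at $y_j$. This increases distances by a factor $1+O(d^2)$. For small $c_1$, conditions (H1)--(H3) hold along the path parametrized by $\tau$.

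\emph{The squares, $\tau=1$.} For balls, $\cC_r^{-1}=(4\pi)^{-1}(a^{-1}-r^{-1})$, so $4\pi d\,\alpha=-3+O(c_1)$. For $w\in X$, the means of $w$ over $\partial D_m$ and $\partial U_m$ coincide. Call this mean $\hat w_m$. Then
\[
|w_m-\hat w_m|^2\le Ca^{-1}\|\nabla w\|^2_{L^2(D_m)}\le C\fa_{D_m}[w].
\]
Impose the $P$ conditions that the $\hat w_m$ sum to zero in each square.

Fix a square. Let $Z$ be the Newtonian potential of the four charges $q_m=\overline{\hat w_m}$, spread uniformly on the spheres $\partial U_m$. Its energy is given by a matrix which, up to a relative error $O(d^2)$, is $(4\pi d)^{-1}$ times the circulant with first row $(3,1,2^{-1/2},1)$. On vectors with zero sum, the largest eigenvalue of this circulant is $3-2^{-1/2}<2.3$. The total charge is zero, so $|\nabla Z|\le Cd\ell^{-3}|q|$ on the boundary of $\mathcal B=\B(y_j,\ell/8)$. Green's formula gives
\begin{align*}
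|q|^2&=\int_{\mathcal B}\nabla Z\cdot\nabla w-\int_{\partial\mathcal B}\partial_\nu Z\,\big(w-(w)_{\mathcal B}\big)\\
&\le\Big(\sqrt{2.3/(4\pi d)}+Cd\ell^{-3/2}\Big)|q|\,\|\nabla w\|_{L^2(\mathcal B)} .
\end{align*}
These balls are disjoint. So for small $c_1$,
\[
\sum_m|w_m|^2\le\frac{2.5}{4\pi d}\,\fa[w],\qquad\text{while}\qquad |\alpha|-Cd\ge\frac{2.8}{4\pi d}.
\]
By \eqref{below}, $\fh\ge0$ on a subspace of codimension at most $P+C$.

\emph{The long rectangles, $\tau=17$.} The bubbles now form $2P$ pairs. For a pair $z_1,z_2$ at distance $d'=d(1+O(d^2))$, put $\Phi_i=\min\{1,a/|x-z_i|\}$ and
\[
v=\min\Big\{1,\ \Theta^{-1}\Big(\Phi_1+\Phi_2-\frac a{4d}\Big)_+\Big\},\qquad \Theta=1+\frac a{d'+a}-\frac a{4d}.
\]
This function equals $1$ on both bubbles. It is supported within distance $8d$ of the two centres, so different pairs give disjoint supports. We have $\int_{\R^3}|\nabla(\Phi_1+\Phi_2)|^2=2\cC(1+a/d')$ and $\lambda\ge1-c_1a/d$. Hence
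\[
\fh(v,v)\le2\cC\Big(\frac{1+a/d'}{\Theta^2}-\lambda\Big)\le2\cC\,\frac ad\Big(-\frac12+O(c_1)\Big)<0 .
\]
There is thus a negative subspace of dimension $2P$. For small $\ell$ we have $2P>P+C+N_0$, and Lemma \ref{l:cross} applies.
\end{proof}

\section{The case of the low and medium regimes}\label{s:medium}

\begin{proof}[Proof of Theorem \ref{t:medium}]
The hypotheses and \eqref{alpha} give
\[
\mu d\to\infty,\qquad M\le C\ell^{-n}\le C\mu,\qquad \alpha=(1+o(1))\,\eta/\cC,\qquad |\alpha|\approx\mu .
\]
Let $u=u_G$, and suppose first that $\|u\|+\|G\|$ is bounded and $G\to G_*$. Lemma \ref{l:mono} applies to $u$. By \eqref{m1}, and \eqref{P2} with a fixed $\sigma$,
\[
\mu|Q|^2\le C\mu^{-1}\sum_m|w_m|^2+C\le\big(o(1)+C\sigma^{n-1}\big)\fa[w]+C_\sigma\big(1+d|Q|^2\big).
\]
By \eqref{m2}, $\fa[w]\le C\mu|Q|^2+C$. Choosing $\sigma$ small, we find that $\fa[w]+\mu|Q|^2$ is bounded. Along a subsequence, $w\rightharpoonup U$ in $H$ and $u\to U$ in $L^2$.

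Let $f$ be smooth, and test with $v=f\circ\Pi_a$. Then $v\to f$ in $H$, because $Ma^3\le C(a/d)^3\to0$. A dyadic use of \eqref{phi} gives $\int|\nabla\phi_m|\le Cad$. With \eqref{cm},
\[
\sum_m|c_m\,\fa(\phi_m,v)|\le Cd\,M^{1/2}\big(|Q|+ad^{1/2}\big)\to0 .
\]
Together with \eqref{m1}, this shows that
\[
\fb(u,v)=\fb_0(U,f)+\alpha^{-1}\sum_mw_mf(z_m)+o(1).
\]
Put $w^\sigma(x)=(w)_{\B(x,\sigma)}$. By \eqref{P2} and Poincar\'e's inequality in the balls $\mathcal B_i$,
\[
\mu^{-1}\sum_m|w_m-w^\sigma(z_m)|^2\le o(1)+C\sigma^{n-1}.
\]
For fixed $\sigma$, $w^\sigma\to U^\sigma$ uniformly on $\Gamma$. Moreover $U^\sigma\to U$ in $L^2(\Gamma)$ as $\sigma\to0$. Therefore $\alpha^{-1}\sum w_mf(z_m)\to\int_\Gamma VUf$, and
\[
\fb_0(U,f)+\int_\Gamma VUf=\langle G_*,f\rangle .
\]
This is the weak form of the limit problem. Since $V$ is real and bounded, Rellich's lemma and unique continuation show that its solution is unique.

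Now take incident plane waves. If $\|u\|$ were unbounded, the argument applied to $u/\|u\|$ would produce a nonzero solution with $G_*=0$. So $\|u\|$ is bounded. For any convergent sequence of incident directions, the traces of $u$ converge weakly in $H^{1/2}(\partial\B_R)$ to that of the limit solution. The map from traces to far fields is compact into $C^0(\mathbb S^2)$. This gives convergence uniformly in $\hat x$ and $\theta$.
\end{proof}

\appendix
\section{The Dirichlet field near the wall}

\begin{proof}[Proof of Lemma \ref{l:dir}]
(a) Let $\|G\|=1$. In cases (V) and (S), $\psi_G$ vanishes in $\Omega$, and it is uniformly Lipschitz near $\partial\Omega$ by boundary regularity. The shell $\Gamma_{2\sigma}\setminus\Gamma_\sigma$ has volume $O(\sigma)$, and the bound follows.

In case (O), the same regularity holds on both faces away from the edge. Also $\psi_G$ is uniformly bounded near $\Gamma$, since $\Delta|\psi_G|\ge-|\kappa|^2|\psi_G|$ there in the weak sense. Near the edge we use a barrier of the type that is standard for slit domains \cite{DS}. Let $x_3$ be the signed distance to $\partial\Omega$. Let $x_2$ be the signed geodesic distance to $\partial\Gamma$ of the projection on $\partial\Omega$, positive on $\Gamma$. Write $(x_2,x_3)=\varrho(\cos\varphi,\sin\varphi)$ with $0<\varphi<2\pi$, and put
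\[
\Psi=\varrho^{1/2}\sin(\varphi/2)\approx\dist(x,\Gamma)\,\dist(x,\partial\Gamma)^{-1/2}.
\]
We have $|\nabla x_3|=1$, $\nabla x_2\cdot\nabla x_3=0$ and $|\nabla x_2|=1+O(\varrho)$. So $\Delta\Psi=O(\varrho^{-1/2})$ and $|\nabla\Psi|^2\approx\varrho^{-1}$. Consequently, off $\Gamma$,
\[
-\Delta(\Psi-\Psi^{3/2})\ge c\varrho^{-5/4}-C\varrho^{-1/2}\ge1\qquad\text{for }\varrho<\varrho_0,
\]
with $\varrho_0$ small and fixed. On $\{\varrho=\varrho_0\}$ we have $|\psi_G|\le C\Psi$. The maximum principle, applied to the real and imaginary parts, gives $|\psi_G|\le C\Psi$ for $\varrho<\varrho_0$. Interior estimates then give $|\nabla\psi_G|\le C\dist(x,\partial\Gamma)^{-1/2}$. Hence
\[
J_\sigma(\psi_G)^2\le C\int_{\Gamma_{2\sigma}\setminus\Gamma_\sigma}\frac{dx}{\dist(x,\partial\Gamma)}\le C\sigma|\log\sigma| .
\]

(b) A function in $H_\Gamma$ vanishes on $\Gamma$. Every ball $\B(x,\sigma)$ with $x\in\Gamma$ contains a smooth two-dimensional disc in $\Gamma$ of radius comparable to $\sigma$. Poincar\'e's inequality on the balls $\mathcal B_i$ therefore gives $J_\sigma(v)\le C\|\nabla v\|$ on $H_\Gamma$, uniformly in $\sigma$. These seminorms tend to zero on the dense set of functions vanishing near $\Gamma$. So they tend to zero uniformly on compact subsets of $H_\Gamma$. The set of all $\psi_f$ with $\|f\|\le1$ and $\omega\in\mathcal U$ is relatively compact, after shrinking $\mathcal U$, because $L^2(\B_R)$ embeds compactly in $H^*$.
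\end{proof}

\end{document}
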